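\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sharp thresholds for spline reconstruction]
{Sharp thresholds for spline reconstruction of Paley-Wiener functions on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variational splines on a finite or infinite graph are shown to reconstruct
Paley-Wiener functions from every sampling set. The critical bandwidth of the
set is the exact threshold for convergence in the operator norm. Under a
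Poincar\'e inequality the best possible error bound is found. On the lattice
$\Z$ it is proved that splines diverge on every uniqueness set whose lower
Beurling density is below the Nyquist rate, and that they converge for all
square summable data precisely on complete interpolating sets.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Pesenson \cite{P} proved that a Paley-Wiener function on a graph is the limit of
its interpolating variational splines if the unsampled vertices satisfy a
Poincar\'e inequality with a small constant. The present paper finds the sharp
bandwidth threshold for this algorithm and the sharp form of its error estimate.
The longest argument proves a converse on the lattice $\Z$: beyond the threshold
the algorithm fails for individual functions, even when the samples determine
them uniquely.

We begin with the notions involved. Let $G$ be a connected simple graph of
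bounded degree with a finite or countable vertex set $V(G)$. The space of square
summable functions on $V(G)$ is $L_2(G)$, and $L_2(S)$ consists of those
supported in $S$. The normalized Laplacian
$$
\Lap f(v)=f(v)-\sum_{u\sim v}\frac{f(u)}{\sqrt{d(u)d(v)}},
$$
where $d(v)$ is the degree of $v$, is self-adjoint with spectrum in $[0,2]$. Its
spectral projection for $[0,\omega]$ is denoted by $P_\omega$, and the range of
$P_\omega$ is the Paley-Wiener space $PW_\omega(G)$.

Throughout, $U\subset V(G)$ and $S=V(G)\setminus U$ are non-empty, and
$$
A=\varepsilon I+\Lap,
$$
where $\varepsilon\geq0$ is fixed so that $A$ is invertible.

\medskip
\textbf{Variational Problem.} \textsl{Given $f\in L_2(G)$ and $t>0$, minimize
$\|A^{t/2}Y\|$ over all $Y\in L_2(G)$ which agree with $f$ on $U$.}
\medskip

The unique solution $Y_tf$ is the variational spline of order $t$. It depends
only on $f|_U$. The worst error of reconstruction is
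$$
\Err_t(\omega)=\sup\{\|f-Y_tf\|:\ f\in PW_\omega(G),\ \|f\|\leq1\}.
$$

\begin{defn}
The set $U$ is a \textit{uniqueness set} for $PW_\omega(G)$ if the restriction
map $PW_\omega(G)\to L_2(U)$ is injective, and a \textit{complete interpolating
set} if this map is bijective. It is a \textit{sampling set} with constant
$s\in(0,1]$ if
$$
s\|f\|\leq\|f|_U\|,\qquad f\in PW_\omega(G).
$$
The \textit{critical bandwidth} $\omega_*$ of $U$ is the supremum of all
$\omega>0$ for which $U$ is a sampling set, and is $0$ if there are none.
\end{defn}

\begin{defn}[\cite{P}]
The set $S$ is a $\Lambda$-\textit{set} if
$\|\varphi\|\leq\Lambda\|\Lap\varphi\|$ for all $\varphi\in L_2(S)$.
\end{defn}

In this notation Theorem 1.1 of \cite{P} says that if $S$ is a $\Lambda$-set and
$\gamma=\Lambda(\omega+\varepsilon)<1$, then
\begin{equation}\label{old}
\Err_t(\omega)\leq2\gamma^{t/2},\qquad t=2k,\quad k=2^l .
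\end{equation}

\begin{rem}
The bound is printed in \cite{P} as $2\gamma^k$ for the spline of order $k$, but
the proof uses the minimizer of $\|A^kY\|$, which has order $2k$. Theorem
\ref{T2} below is stronger than either reading.
\end{rem}

One always has $1/\Lambda\leq\omega_*$, and the ratio of these numbers can be
arbitrarily small (Section 3). Our first result replaces $1/\Lambda$ by
$\omega_*$.

\begin{thm}\label{T1}
1) Let $U$ be a sampling set for $PW_\Omega(G)$, $\Omega>0$, with constant $s$.
Then
$$
f=\lim_{t\to\infty}Y_tf\quad\text{for every } f\in PW_\Omega(G).
$$
For all $0\leq\omega\leq\Omega$ and all real $t>0$,
\begin{equation}\label{new}
\Err_t(\omega)\leq\min\left\{\frac q{s^2},\frac{\sqrt q}{2s}\right\},\qquad
q=\left(\frac{\omega+\varepsilon}{\Omega+\varepsilon}\right)^t .
\end{equation}

2) If $\omega<\omega_*$, then
\begin{equation}\label{rate}
\limsup_{t\to\infty}\Err_t(\omega)^{1/t}\leq
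\frac{\omega+\varepsilon}{\omega_*+\varepsilon},
\end{equation}
and equality can occur. If $U$ is not a sampling set for $PW_\omega(G)$, in
particular if $\omega>\omega_*$, then $\Err_t(\omega)\geq1$ for every $t>0$.
\end{thm}

The second result keeps the hypothesis of \cite{P} and gives the optimal
conclusion.

\begin{thm}\label{T2}
Let $S$ be a $\Lambda$-set and $0<\gamma=\Lambda(\omega+\varepsilon)<1$. Then
$\Err_t(\omega)\leq\gamma^t$ for all real $t\geq2$. If $t(1-\gamma^2)>2$, then
$\Err_t(\omega)\leq C_t(\gamma)$, where
\begin{equation}\label{best}
C_t(\gamma)=\sup_{0<p<1}
\frac{\gamma^t\sqrt p}{\gamma^tp+(1-p)^{1-t/2}(1-\gamma^2p)^{t/2}}
\leq\frac{\gamma^t}{\sqrt{e\,(t(1-\gamma^2)-2)}} .
\end{equation}
For each such pair $t,\gamma$, no number smaller than $C_t(\gamma)$ is a bound
for all graphs and all $\Lambda$-sets.
\end{thm}

The inequality $\Err_t(\omega)\geq1$ does not prevent $Y_tf$ from converging to
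$f$ for each fixed $f\in PW_\omega(G)$. Section 3 contains a graph on which this
happens with $\omega>\omega_*$. One might therefore hope that uniqueness is
enough for reconstruction. On $\Z$ we show that no set $U$ works beyond its
critical bandwidth. Let
$$
D^-(U)=\liminf_{r\to\infty}\ \inf_{x\in\R}\frac{\#(U\cap[x,x+r])}r
$$
be the lower Beurling density.

\begin{thm}\label{T3}
Let $G=\Z$ and $\varepsilon>0$.

1) Let $\omega=1-\cos\sigma$, $0<\sigma<\pi$. If $D^-(U)>\sigma/\pi$, then
$Y_tf\to f$ exponentially fast for every $f\in PW_\omega(\Z)$. If
$D^-(U)<\sigma/\pi$, then $Y_{2^l}f$ fails to converge to $f$ for some
$f\in PW_\omega(\Z)$. If in the latter case $U$ is a uniqueness set, then
$$
\sup_l\|Y_{2^l}f\|=\infty
$$
for all $f$ in a dense $G_\delta$ subset of $PW_\omega(\Z)$.

2) The following conditions are equivalent:

\quad a) $\sup_l\|Y_{2^l}f\|<\infty$ for every $f\in L_2(\Z)$;

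\quad b) $Y_tf$ converges in $L_2(\Z)$ as $t\to\infty$ for every $f\in L_2(\Z)$;

\quad c) $U$ is a complete interpolating set for some $PW_\omega(\Z)$,
$0<\omega<2$.

\noindent The limit in b) is the function in $PW_\omega(\Z)$ which agrees with
$f$ on $U$.
\end{thm}

One case of part 1) is left undecided: that of a uniqueness set with
$D^-(U)=\sigma/\pi$ which is not a sampling set.

Finally, the divergence can be removed on every graph if the functional is
allowed to depend on the bandwidth.

\begin{thm}\label{T4}
Let $\omega>0$, and let $\widetilde Y_tf$ minimize
$\|Y\|^2+\omega^{-t}\|\Lap^{t/2}Y\|^2$ over all $Y\in L_2(G)$ which agree with
$f$ on $U$. Then $\widetilde Y_tf\to f$ for every $f\in PW_\omega(G)$ if and
only if $U$ is a uniqueness set for $PW_\omega(G)$.
\end{thm}

The closest earlier result on graphs is due to Anis, Gadde and Ortega
\cite{AGO}. For finite graphs they replace $1/\Lambda$ by the numbers
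$\Omega_k=\min_{\varphi\in L_2(S)}(\|\Lap^k\varphi\|/\|\varphi\|)^{1/k}$, which
increase to $\omega_*$, and obtain the error bound $2(\omega/\Omega_k)^{t/2}$
for even $t\geq2k$ and $\varepsilon=0$. Convergence for $\omega<\omega_*$ on
finite graphs is thus their result. Theorem \ref{T1} doubles its exponent and
covers infinite graphs and the endpoint $\omega=\Omega$. Further sufficient
conditions of Poincar\'e type, for weighted graphs, average samples and
multigraphs, appear in \cite{FP}, \cite{P2}, \cite{PM}. On the real line
Lyubarskii and Madych \cite{LM} proved convergence of splines on complete
interpolating sequences; see \cite{Ma}, \cite{H} for related results in several
variables. The convergence statement in Theorem \ref{T1} is a counterpart of
these results, and part 2) of Theorem \ref{T3} contains the converse of the
Lyubarskii-Madych theorem for the lattice. We are not aware of earlier versions
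of the constant \eqref{best} or of the necessity statements in Theorem \ref{T3}.

Several of our tools are familiar. Doubling a rate by orthogonality is a
standard device of spline theory \cite{Sc}, and Theorem \ref{T4} is a penalty
argument close to monotone convergence of forms \cite{Si}. In Section 5,
counting points by traces goes back to Landau \cite{L}, and conjugation by
exponential weights to Combes and Thomas \cite{CT}.

\section{Variational splines and oblique projections}

Let $Q$ be the orthogonal projection onto $L_2(S)$. The first lemma is the usual
description of a constrained minimizer.

\begin{lem}\label{proj}
Let $T\geq0$ be a bounded operator such that
$\langle T\varphi,\varphi\rangle\geq c\|\varphi\|^2$ on $L_2(S)$, $c>0$. Among
the functions which agree with $f$ on $U$, the form $\langle TY,Y\rangle$ has a
unique minimizer $f-Ef$. The operator $E$ is a bounded projection onto $L_2(S)$,
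and
\begin{gather}
\langle TEf,\varphi\rangle=\langle Tf,\varphi\rangle,\qquad\varphi\in L_2(S),
\label{orth}\\
\|T^{1/2}Ef\|^2+\|T^{1/2}(f-Ef)\|^2=\|T^{1/2}f\|^2.\label{pyth}
\end{gather}
\end{lem}

\begin{proof}
The operator $QTQ$ is invertible on $L_2(S)$, and $E=(QTQ)^{-1}QT$ is a
projection which satisfies \eqref{orth}. Hence
$$
\|T^{1/2}(f-Ef+\varphi)\|^2=\|T^{1/2}(f-Ef)\|^2+\|T^{1/2}\varphi\|^2,
\qquad\varphi\in L_2(S).
$$
This gives minimality and uniqueness, and $\varphi=Ef$ gives \eqref{pyth}.
\end{proof}

For $T=A^t$ we write $E=E_t$. Then $Y_t=I-E_t$ and
$\Err_t(\omega)=\|E_tP_\omega\|$. By \eqref{orth}, the operator
$A^{t/2}E_tA^{-t/2}$ is the orthogonal projection onto $A^{t/2}L_2(S)$.

\begin{lem}\label{basic}
Let $f\in PW_\omega(G)$, $\|f\|=1$, $E_tf\neq0$, and put $\psi=E_tf/\|E_tf\|$.
Then for some $p$ with $0\leq p\leq\|P_\omega\psi\|^2$,
$$
\|E_tf\|\leq\frac{(\omega+\varepsilon)^t\sqrt p}{\|A^{t/2}\psi\|^2}
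=\frac{(\omega+\varepsilon)^t\sqrt p}
{(\omega+\varepsilon)^tp+\|A^{t/2}(I-P_\omega)\psi\|^2}.
$$
\end{lem}

\begin{proof}
Define $p$ by $\|A^{t/2}P_\omega\psi\|^2=(\omega+\varepsilon)^tp$. Then
$p\leq\|P_\omega\psi\|^2$, and by \eqref{orth}
$$
\|E_tf\|\,\|A^{t/2}\psi\|^2=\langle A^{t/2}f,A^{t/2}P_\omega\psi\rangle
\leq(\omega+\varepsilon)^t\sqrt p .
$$
This proves the lemma.
\end{proof}

\section{Sampling sets for Paley-Wiener spaces}

\begin{lem}\label{angle}
The set $U$ is a sampling set for $PW_\omega(G)$ with constant $s$ if and only
if
$$
\|(I-P_\omega)\varphi\|\geq s\|\varphi\|,\qquad\varphi\in L_2(S).
$$
If $S$ is a $\Lambda$-set, then $\omega_*\geq1/\Lambda$.
\end{lem}

\begin{proof}
The two conditions mean $\|QP_\omega\|^2\leq1-s^2$ and
$\|P_\omega Q\|^2\leq1-s^2$, and these norms are equal. If $S$ is a
$\Lambda$-set and $\varphi\in L_2(S)$ is a unit vector, then
$\Lambda^{-2}\leq\omega^2+4\|(I-P_\omega)\varphi\|^2$. So $U$ is a sampling set
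whenever $\omega<1/\Lambda$.
\end{proof}

We consider three examples.

\medskip
1. \textbf{Finite graphs.} Let $G$ be finite and vertex-transitive, and let
$S=\{v\}$. The Dirac function $\delta_v$ has a non-zero component in every
eigenspace of $\Lap$, so $\omega_*$ is the largest eigenvalue. By \eqref{orth},
$$
\Err_t(\omega)=\frac{\|A^tP_\omega\delta_v\|}{\langle A^t\delta_v,\delta_v\rangle}.
$$
Hence equality holds in \eqref{rate} for every eigenvalue $\omega<\omega_*$.

\medskip
2. \textbf{A chain of triangles.} For each $n$ add to the graph $\Z$ a new
vertex adjacent to $n$ and $n+1$, and let $S$ be the set of new vertices. The
Fourier transform in $n$ turns $\Lap$ into $2\times2$ matrices with eigenvalues
$\lambda=(1-\cos\eta)/2$ and $3/2$, where $|\eta|\leq\pi$. The diagonal entry
corresponding to $S$ is $1$. So the squared component of that coordinate vector
in the upper eigenspace is $m=(1-\lambda)/(3/2-\lambda)$, and Lemma \ref{angle}
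gives $\omega_*=1$. On the lower eigenspace $E_t$ has norm
$$
\frac{q\sqrt{1-m}}{q(1-m)+m}\leq1,\qquad
q=\left(\frac{\lambda+\varepsilon}{3/2+\varepsilon}\right)^t,
$$
which tends to zero for $|\eta|<\pi$. By dominated convergence $Y_tf\to f$ for
all $f\in PW_\omega(G)$ and all $\omega<3/2$. Thus part 1) of Theorem \ref{T3}
depends on the structure of the lattice.

\medskip
3. \textbf{Lattice $\Z$.} Put $\hat f(\eta)=\sum_nf(n)e^{-in\eta}$. The operator
$A$ multiplies $\hat f$ by
$$
a(\eta)=\varepsilon+1-\cos\eta .
$$
Let $F_\xi$ be the projection which restricts $\hat f$ to $[-\xi,\xi]$, so that
$P_\omega=F_\sigma$ for $\omega=1-\cos\sigma$. Every $f\in L_2(\Z)$ extends to
the entire function
\begin{equation}\label{ext}
f(z)=\frac1{2\pi}\int_{-\pi}^\pi\hat f(\eta)e^{i\eta z}\,d\eta .
\end{equation}
This identifies $PW_\omega(\Z)$ isometrically with the space of functions in
$L_2(\R)$ whose spectrum lies in $[-\sigma,\sigma]$. Two classical theorems
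therefore apply.

\begin{thm}[Beurling \cite{B}, Landau \cite{L}]\label{BL}
If $D^-(U)>\sigma/\pi$, then $U$ is a sampling set for $PW_\omega(\Z)$. If
$D^-(U)<\sigma/\pi$, then it is not.
\end{thm}

\begin{thm}[Beurling and Malliavin \cite{BM}; see also \cite{K}]\label{BMthm}
If $U$ is a uniqueness set for $PW_\omega(\Z)$ and $0<\kappa<\sigma$, then there
are disjoint bounded intervals $I_k$ such that
$$
\pi\,\#(U\cap I_k)\geq\kappa|I_k|,\qquad
\sum_k\frac{|I_k|^2}{1+\dist(0,I_k)^2}=\infty .
$$
\end{thm}

By Theorem \ref{BL}, $\omega_*=1-\cos(\pi D^-(U))$. For instance, if $S$
consists of $N$ consecutive integers, then $\omega_*=2$, while a smooth bump
supported in $S$ shows that $1/\Lambda=O(N^{-2})$.

For an example of divergence, put each integer into $U$ independently with
probability $p\in(0,1)$. Almost surely $U$ has arbitrarily long gaps, so
$D^-(U)=0$. It also has asymptotic density $p$, so by Jensen's formula it is a
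uniqueness set for every $\sigma<\pi p$. Theorem \ref{T3} gives divergence for
all these $\sigma$.

\section{Reconstruction from sampling sets and uniqueness sets}

One lemma serves for the endpoint in Theorem \ref{T1} and for Theorem \ref{T4}.

\begin{lem}\label{weak}
Let $U$ be a uniqueness set for $PW_\Omega(G)$. Let $g_t\geq0$ be continuous
non-decreasing functions on $[0,\infty)$ which, as $t\to\infty$, converge
pointwise and boundedly on $[0,\Omega]$ and tend to infinity on
$(\Omega,\infty)$. Assume that the operators $T_t=g_t(\Lap)$ satisfy the
hypothesis of Lemma \ref{proj} with a common $c>0$. Then for every
$f\in PW_\Omega(G)$ the corresponding minimizers converge to $f$.
\end{lem}

\begin{proof}
Let $\varphi_t\in L_2(S)$ be the difference between $f$ and the minimizer. By
\eqref{orth},
\begin{equation}\label{w1}
c\|\varphi_t\|^2\leq\langle T_t\varphi_t,\varphi_t\rangle
=\langle T_tf,\varphi_t\rangle .
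\end{equation}
The vectors $T_tf$ are bounded and converge in norm. Hence $\|\varphi_t\|$ and
$\langle T_t\varphi_t,\varphi_t\rangle$ are bounded. For $\lambda>\Omega$ the
latter is at least $g_t(\lambda)\|(I-P_\lambda)\varphi_t\|^2$, so
$(I-P_\lambda)\varphi_t\to0$. Every weak limit point of $\varphi_t$ therefore
lies in $L_2(S)\cap PW_\Omega(G)=\{0\}$. Thus $\varphi_t\to0$ weakly, and the
right side of \eqref{w1} tends to zero.
\end{proof}

\textbf{Proof of the first part of Theorem \ref{T1}.}
By Lemma \ref{angle}, for $\omega\leq\Omega$ and $\varphi\in L_2(S)$,
\begin{equation}\label{coer}
\|A^{t/2}(I-P_\omega)\varphi\|^2\geq(\Omega+\varepsilon)^ts^2\|\varphi\|^2 .
\end{equation}
So Lemma \ref{weak} applies with
$g_t(\lambda)=((\lambda+\varepsilon)/(\Omega+\varepsilon))^t$ and $c=s^2$, and
gives the convergence. For a unit vector $f\in PW_\omega(G)$, Lemma \ref{basic}
and \eqref{coer} give
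$$
\|E_tf\|\leq\frac{q\sqrt p}{qp+s^2}
$$
with $0\leq p\leq1$. The denominator is at least $s^2$ and at least
$2s\sqrt{qp}$, which proves \eqref{new}. \qed

\medskip
\textbf{Proof of the second part of Theorem \ref{T1}.}
Inequality \eqref{rate} follows from \eqref{new} on letting $\Omega$ increase to
$\omega_*$. Equality occurs in Example 1. Now suppose that $\Err_t(\omega)<1$
for some $t$. Since $Y_t=Y_t(I-Q)$, every $f\in PW_\omega(G)$ satisfies
$$
(1-\Err_t(\omega))\|f\|\leq\|Y_tf\|\leq\|Y_t\|\,\|f|_U\| .
$$
Thus $U$ is a sampling set. \qed

\medskip
\textbf{Proof of Theorem \ref{T2}.}
Take $f,\psi,p$ as in Lemma \ref{basic}. We have
$\Lambda\|A\psi\|\geq\Lambda\|\Lap\psi\|\geq1$. For $t\geq2$, Jensen's
inequality for the spectral measure of $\psi$ gives
$\Lambda^t\|A^{t/2}\psi\|^2\geq1$. Hence $\|E_tf\|\leq\gamma^t$.

Now let $\kappa=t(1-\gamma^2)/2-1>0$ and $m=\|P_\omega\psi\|^2$. Then
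$$
\Lambda^2\|A(I-P_\omega)\psi\|^2\geq1-\gamma^2m>0 .
$$
So $m<1$, and H\"older's inequality gives
$$
\Lambda^t\|A^{t/2}(I-P_\omega)\psi\|^2\geq\Psi(m),\qquad
\Psi(x)=(1-x)^{1-t/2}(1-\gamma^2x)^{t/2}.
$$
On $[0,1)$ one has
$$
(\log\Psi)'(x)=\frac{t/2-1}{1-x}-\frac{t\gamma^2/2}{1-\gamma^2x}
\geq\frac\kappa{1-x}\geq\kappa .
$$
Therefore $\Psi(m)\geq\Psi(p)\geq e^{\kappa p}$, and Lemma \ref{basic} yields
$$
\|E_tf\|\leq\frac{\gamma^t\sqrt p}{\gamma^tp+\Psi(p)}\leq C_t(\gamma)
\leq\gamma^t\sup_{x>0}\sqrt x\,e^{-\kappa x}=\frac{\gamma^t}{\sqrt{2e\kappa}} .
$$

To prove sharpness, let $G$ be the Cartesian product of the complete graph on
$n$ vertices and the $k$-regular tree, $k\geq3$. It is regular of degree
$D=n-1+k$. The unnormalized Laplacian $\Delta$ of the complete graph equals $0$
on constants and $n$ on their orthogonal complement. The spectrum of the
unnormalized Laplacian of the tree begins at $\beta=k-2\sqrt{k-1}>0$. Its
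spectral decomposition turns $D\Lap$ into the matrices $\Delta+\lambda$,
$\lambda\geq\beta$. In particular we may take $\varepsilon=0$.

Let $S$ be the product of the tree with a set $S_0$ of $pn$ vertices, $0<p<1$. A
unit vector supported in $S_0$ has squared component at most $p$ along the
constants. So $S$ is a $\Lambda$-set with
$$
\Lambda=D\left(p\beta^2+(1-p)(\beta+n)^2\right)^{-1/2}.
$$
By \eqref{orth}, in the fiber $\lambda$ the operator $E_t$ maps the constant $1$
to the indicator of $S_0$ multiplied by
$\lambda^t/(p\lambda^t+(1-p)(\lambda+n)^t)$. Put
$$
\gamma'=\Lambda\beta/D=\left(p+(1-p)(1+n/\beta)^2\right)^{-1/2}.
$$
If $\gamma'<\gamma$, then $\omega=\gamma/\Lambda$ exceeds $\beta/D$, and fibers
with $\lambda$ close to $\beta$ give
$$
\Err_t(\omega)\geq\frac{\beta^t\sqrt p}{p\beta^t+(1-p)(\beta+n)^t}.
$$
The right side is the quotient under the supremum in \eqref{best}, with
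$\gamma'$ in place of $\gamma$. As $n$, $k$ and $S_0$ vary, the pairs
$(p,\gamma')$ form a dense subset of $(0,1)^2$. Hence $C_t(\gamma)$ cannot be
lowered. \qed

\medskip
\textbf{Proof of Theorem \ref{T4}.}
Uniqueness is necessary because $\widetilde Y_tf$ depends only on $f|_U$. It is
sufficient by Lemma \ref{weak} with $\Omega=\omega$,
$g_t(\lambda)=1+(\lambda/\omega)^t$ and $c=1$. \qed

\begin{rem}
The hypotheses of Theorem \ref{T1}, part 1), and of Theorem \ref{T2} already
make $A^t$ bounded below on $L_2(S)$. Their conclusions therefore hold with
$\varepsilon=0$ on every graph, whether or not $\Lap$ is invertible.
\end{rem}

\section{Divergence of splines on the lattice $\Z$}

In this section $G=\Z$, $\varepsilon>0$, and functions on $\Z$ are extended by
\eqref{ext}. We measure the density of $U$ near $x$ at scale $\ell\geq1$ by
$$
\rho_\ell(x)=\pi\sum_{u\in U}w_\ell(x-u),\qquad
w_\ell(x)=\frac1{2\ell}\sech\frac{\pi x}{2\ell}.
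$$
We shall show that if the splines are bounded on $PW_\omega(\Z)$, then a lower
bound for $\rho_\ell$ passes to neighboring points and to half the scale, with a
summable loss. Theorem \ref{BMthm} supplies a lower bound to start from.

The Fourier transform of $w_\ell$ is $\sech(\ell\eta)$. Thus $w_\ell$ has
integral $1$. Its total variation is $1/\ell$, so
\begin{equation}\label{mass}
\Big|\sum_{n\in\Z}w_\ell(x-n)-1\Big|\leq\frac1\ell,\qquad
0\leq\rho_\ell\leq2\pi .
\end{equation}
Moreover $w_\ell$ is analytic for $|\operatorname{Im}z|<\ell$, and
\begin{equation}\label{strip}
0<\re w_\ell(x+iy)\leq|w_\ell(x+iy)|\leq\sqrt2\,w_\ell(x),\qquad|y|\leq\ell/2 .
\end{equation}

The first lemma says that a small error forces a high density.

\begin{lem}\label{count}
There is $K=K(\varepsilon)\geq1$ with the following property. Let $t$ be a
positive integer, $\ell\geq Kt$, $x_0\in\R$ and $0<\xi<\pi$. Then the number
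$$
\tau=\re\sum_nw_\ell(n-x_0)\,(F_\xi E_tF_\xi\delta_n)(n)
$$
is non-negative, and $\rho_\ell(x_0)\geq\xi-\pi/\ell-14\sqrt\tau$.
\end{lem}

\begin{proof}
Write $w(n)=w_\ell(n-x_0)$. Multiplication by $w$ is a trace class operator. Put
$Z=A^{t/2}wA^{-t/2}$ and $W=(Z+Z^*)/2$.

We first show that $W\geq0$. Since
$\langle ZA^{t/2}g,A^{t/2}g\rangle=\langle wg,A^tg\rangle$, it suffices to prove
that $\re\langle wg,A^tg\rangle\geq0$ for finitely supported $g$. Let
$\alpha=\pi/(4\ell)$ and $e_\pm(n)=e^{\pm\alpha(n-x_0)}$, so that
$1/w=\ell(e_+^2+e_-^2)$. With $k=wg$,
$$
\langle wg,A^tg\rangle
=\ell\sum_\pm\big\langle e_\pm k,\ (e_\pm^{-1}Ae_\pm)^t\,e_\pm k\big\rangle .
$$
The operator $e_\pm^{-1}Ae_\pm$ is a convolution with symbol
$1+\varepsilon-\cosh(\pm\alpha+i\eta)$. For large $K$ this symbol has real part
at least $\varepsilon/2$ and imaginary part at most $2\alpha$ in modulus. Its
argument is then at most $\pi/(\varepsilon\ell)\leq\pi/(2t)$ in modulus, so its
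$t$-th power has non-negative real part. Hence $W\geq0$.

For every bounded self-adjoint $T$ we have
$\tr(WT)=\re\tr(wA^{-t/2}TA^{t/2})$. Let $\Pi=A^{t/2}E_tA^{-t/2}$, which is an
orthogonal projection, and let $m=\sum_nw(n)=\tr W\leq2$. The diagonal entry
$(E_t\delta_n)(n)$ is $1$ for $n\in S$ and $0$ for $n\in U$. In terms of the
Hilbert-Schmidt norm we obtain
\begin{align*}
\|\Pi W^{1/2}\|_{HS}^2&=\tr(W\Pi)=m-\rho_\ell(x_0)/\pi,\\
\|\Pi F_\xi W^{1/2}\|_{HS}^2&=\tr(WF_\xi\Pi F_\xi)=\tau,\\
\|(I-F_\xi)W^{1/2}\|_{HS}^2&=\tr(W(I-F_\xi))=(1-\xi/\pi)m .
\end{align*}
In particular $0\leq\tau\leq2$. The triangle inequality gives
$$
m-\rho_\ell(x_0)/\pi\leq\left(\sqrt\tau+\sqrt{(1-\xi/\pi)m}\right)^2
\leq(1-\xi/\pi)m+3\sqrt{2\tau}.
$$
Thus $\rho_\ell(x_0)\geq\xi m-14\sqrt\tau$, and \eqref{mass} completes the
proof.
\end{proof}

In the next three lemmas we fix $0<\sigma<\pi$ and assume that
\begin{equation}\label{H}
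\|E_tF_\sigma\|\leq M,\qquad t=2^l,\quad l\in\mathbb{N}.
\end{equation}
For each $\xi_0\in(0,\sigma)$ choose $b=b(\xi_0)\in(0,1/2]$ such that
\begin{equation}\label{b}
\log a(\eta)-\log a(\zeta)\geq2b(\eta-\zeta),\qquad
\xi_0\leq\zeta\leq\sigma,\quad\zeta\leq\eta\leq\pi .
\end{equation}
This is possible because the difference quotient of $\log a$ extends to a
positive continuous function on this compact set.

The second lemma says that a high density forces a small error.

\begin{lem}\label{small}
Let $t=2^l$, $h=b(\xi_0)t$ and $\xi_0\leq\zeta\leq\sigma$. Let $f=F_\zeta f$,
$\varphi=E_tf$ and $N=(M+1)\|f\|$. Then for all real $x$,
\begin{gather}
|((I-F_\zeta)\varphi)(x)|\leq Nh^{-1/2},\label{s1}\\
|\varphi(x)|\leq N\exp\left(h\zeta-\tfrac2\pi h\rho_h(x)\right).\label{s2}
\end{gather}
If $\rho_h(x_1)\geq\zeta+\theta$ for some $x_1\in\R$ and $0<\theta\leq1/8$, then
for all real $x$,
\begin{equation}\label{s3}
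|\varphi(x-ih/2)|\leq Ne^{\zeta h/2}\min\left\{h^{-1/2},\
\exp\left(-\tfrac12\theta^3h\,e^{-\pi|x-x_1|/h}\right)\right\}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\varphi\neq0$. Let $\mu(\eta)=\max\{1,e^{h(|\eta|-\zeta)}\}$. We
have $\|\varphi\|\leq M\|f\|$ by \eqref{H}, and
$\|A^{t/2}\varphi\|\leq a(\zeta)^{t/2}\|f\|$ by \eqref{pyth}. Together with
\eqref{b} this gives
$$
\frac1{2\pi}\int_{-\pi}^\pi\mu(\eta)^2|\hat\varphi(\eta)|^2\,d\eta\leq N^2 .
$$
Apply the Cauchy-Schwarz inequality in \eqref{ext}. This gives \eqref{s1}. It
gives the first bound in \eqref{s3} because
$e^{\eta h/2}/\mu(\eta)\leq e^{\zeta h/2}e^{-h|\eta-\zeta|/2}$. It also gives
\begin{equation}\label{type}
|\varphi(x+iy)|\leq Ne^{\zeta|y|},\qquad|y|\leq h .
\end{equation}

The function $\tanh\frac{\pi(z-u)}{4h}$ maps the strip $|y|<h$, $z=x+iy$,
conformally onto the unit disc and sends $u$ to $0$. Since $\varphi$ vanishes on
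$U$, division by these Blaschke factors yields
\begin{equation}\label{bl}
|\varphi(z)|\leq Ne^{\zeta h-g(z)},\qquad
g(z)=-\sum_{u\in U}\log\left|\tanh\frac{\pi(z-u)}{4h}\right| .
\end{equation}
Here
\begin{equation}\label{green}
g(z)=\sum_{u\in U}\operatorname{artanh}
\left(\cos\frac{\pi y}{2h}\,\sech\frac{\pi(x-u)}{2h}\right)
\geq\frac{2h}\pi\,\rho_h(x)\cos\frac{\pi y}{2h}.
\end{equation}
For $y=0$ this proves \eqref{s2}.

In the strip $\Sigma=\{-h<y<0\}$ the function $\log(|\varphi|/N)-\zeta|y|$ is
subharmonic. By \eqref{type} and \eqref{bl} it has the harmonic majorants $0$
and $\zeta(h-|y|)-g$. Its least harmonic majorant $v$ lies below both. At the
point $z_1=x_1-i(1-\theta)h$ we use \eqref{green} and
$\frac2\pi\sin\frac{\pi\theta}2\geq\theta-\theta^3$ to get
$$
v(z_1)\leq\zeta\theta h-h(\theta-\theta^3)(\zeta+\theta)\leq-\theta^2h/2 .
$$
The hyperbolic metric of $\Sigma$ is $\pi|dz|/(h\sin(\pi|y|/h))$. Moving first
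vertically and then horizontally, we see that the distance from $z_1$ to
$x-ih/2$ is at most $\log\cot(\pi\theta/2)+\pi|x-x_1|/h$. Harnack's inequality
for $-v\geq0$ now gives
$$
-v(x-ih/2)\geq\theta e^{-\pi|x-x_1|/h}\cdot\theta^2h/2,
$$
which is the second bound in \eqref{s3}.
\end{proof}

We now combine the two lemmas. For large $\ell$ put
$$
\theta_\ell=(\log\ell)^{-3},\qquad R_\ell=\ell\sqrt{\log\ell},
$$
and let $t(\ell)$ be the power of $2$ for which $Kt(\ell)\leq\ell<2Kt(\ell)$. A
quantity is called \textit{negligible} if it is $O((\log\ell)^{-j})$ for every
$j$. Implied constants may depend on $\varepsilon,\sigma,M$ and on the fixed
parameters $\xi_0,r,\kappa$ below, but on nothing else. For example, if
$\ell\leq\ell'\leq r\ell$, then the integral of $w_{\ell'}(x-x_0)$ over
$|x-x_0|>R_\ell$ is negligible, and so is the corresponding sum over integers.

\begin{lem}\label{transfer}
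Fix $\xi_0\in(0,\sigma)$ and $r\geq1$. The following holds for all sufficiently
large $\ell$. If
$$
\ell\leq\ell'\leq r\ell,\quad|x_0-x'|\leq rR_\ell,\quad\xi_0\leq\xi\leq\sigma,
\quad\rho_{\ell'}(x')\geq\xi+2\theta_\ell,
$$
then
$$
\rho_\ell(x_0)\geq\xi-\theta_\ell-14\sqrt\beta,\qquad
\beta=\sum_nw_\ell(n-x_0)\,\big|(E_{t(\ell)}F_{\xi_0}\delta_n)(n)\big| .
$$
\end{lem}

\begin{proof}
Let $t=t(\ell)$ and $h=bt$ with $b=b(\xi_0)$, so that
$b\ell/(2K)\leq h\leq\ell/2$. The function $\nu(x)=\re w_{\ell'}(x+ih)$ has
Fourier transform $\cosh(h\eta)\sech(\ell'\eta)$. Hence $\int\nu=1$ and
$\rho_{\ell'}=\nu*\rho_h$. By \eqref{strip}, $0<\nu\leq\sqrt2\,w_{\ell'}$, so
the mass of $\nu$ outside $[-R_\ell,R_\ell]$ is negligible. Since
$\rho_h\leq2\pi$, there is a point $x_1$ with
\begin{equation}\label{x1}
|x_1-x'|\leq R_\ell,\qquad\rho_h(x_1)\geq\xi+\theta_\ell .
\end{equation}

For complex $z$ define $k_z\in L_2(\Z)$ by
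$\hat k_z(\eta)=e^{-i\eta z}\mathbf 1_{[\xi_0,\xi]}(\eta)$, and put
$$
\Phi(z)=(E_tk_z)(z).
$$
This function is entire, and $|\Phi(x+iy)|\leq Me^{(\pi+\sigma)|y|}$. For
integers $n$ we have $F_\xi\delta_n=F_{\xi_0}\delta_n+k_n+\overline{k_n}$, and
$E_t$ commutes with complex conjugation. Using \eqref{s1} with $\zeta=\xi$ to
remove the left factor $F_\xi$, we find that the number $\tau$ of Lemma
\ref{count} satisfies
\begin{equation}\label{tau}
\tau\leq\beta+2|J|+(M+1)\,2h^{-1/2},\qquad J=\sum_nw_\ell(n-x_0)\Phi(n).
\end{equation}
By Lemma \ref{count} it remains to show that $J$ is negligible.

Shift the contour to $y=\pm\ell/2$ and use \eqref{strip}. The Fourier transform
of $w_\ell(x-x_0)\Phi(x)$ at $2\pi j$ is then seen to be at most
$\sqrt2Me^{-(2\pi|j|-\pi-\sigma)\ell/2}$ in modulus. The Poisson summation
formula, followed by a shift of the contour to $y=-h/2$ in the term $j=0$, gives
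\begin{equation}\label{J}
|J|\leq\sqrt2\int_\R w_\ell(x-x_0)\,|\Phi(x-ih/2)|\,dx
+O\big(e^{-(\pi-\sigma)\ell/2}\big).
\end{equation}

For $z=x-ih/2$ we have $|\hat k_z(\eta)|=e^{-\eta h/2}$ on $[\xi_0,\xi]$. Divide
this interval into at most $\pi h+1$ intervals of length at most $1/h$, and
split $k_z$ accordingly. The piece $f$ which corresponds to an interval with
right endpoint $\zeta$ satisfies $f=F_\zeta f$ and
$\|f\|\leq h^{-1/2}e^{-\zeta h/2}$. By \eqref{x1}, inequality \eqref{s3} applies
to each piece with $\theta=\theta_\ell$. Summation gives
$$
|\Phi(x-ih/2)|\leq4(M+1)\min\left\{1,\
\sqrt h\,\exp\left(-\tfrac12\theta_\ell^3h\,e^{-\pi|x-x_1|/h}\right)\right\}.
$$
By the first bound, the part of the integral in \eqref{J} over $|x-x_0|>R_\ell$
is negligible. If $|x-x_0|\leq R_\ell$, then $|x-x_1|/h=O(\sqrt{\log\ell})$, so
$\theta_\ell^3he^{-\pi|x-x_1|/h}\geq\sqrt\ell$ for large $\ell$. By the second
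bound, the rest of the integral is negligible too.
\end{proof}

The term $\beta$ comes from the lowest frequencies, where \eqref{b} degenerates.
We remove it by using the last lemma twice.

\begin{lem}\label{step}
Fix $\kappa\in(0,\sigma)$. The following holds for all sufficiently large
$\ell$. If $\ell'\in\{\ell,2\ell\}$, $|x_0-x'|\leq\ell$ and
$\rho_{\ell'}(x')\geq\kappa$, then
$$
\rho_\ell(x_0)\geq\min\{\sigma,\rho_{\ell'}(x')\}-4\theta_\ell .
$$
\end{lem}

\begin{proof}
Let $\xi_0=\kappa/4$, $b=b(\xi_0)$, $t=t(\ell)$ and $h=bt$. We claim that
\begin{equation}\label{rough}
\rho_h(n)\geq\kappa/2\quad\text{whenever }|n-x_0|\leq R_\ell .
\end{equation}
Choose $\xi_1\in(0,\xi_0)$ so small that $14(2M\sqrt{\xi_1})^{1/2}\leq\kappa/8$.
Apply Lemma \ref{transfer} with $h,n,\xi_1$ in place of $\ell,x_0,\xi_0$, and
with $r=8K/b$ and $\xi=3\kappa/4$. Its hypotheses hold for large $\ell$, since
$h\leq\ell'\leq4Kh/b$ and $|n-x'|\leq2R_\ell\leq rR_h$. In this application
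$\beta\leq2M\sqrt{\xi_1}$, by \eqref{mass}, \eqref{H} and the equality
$\|F_{\xi_1}\delta_j\|^2=\xi_1/\pi$. So
$\rho_h(n)\geq3\kappa/4-\theta_h-\kappa/8$, which proves \eqref{rough}.

From \eqref{rough} and \eqref{s2} with $\zeta=\xi_0$ we get
$$
|(E_tF_{\xi_0}\delta_n)(n)|\leq(M+1)e^{-\kappa h(1/\pi-1/4)},\qquad
|n-x_0|\leq R_\ell .
$$
For all other $n$ the left side is at most $M$. Hence the number $\beta$ which
corresponds to $\ell,x_0,\xi_0$ is negligible. The result now follows from Lemma
\ref{transfer} with $r=2$ and
$\xi=\min\{\sigma,\rho_{\ell'}(x')\}-2\theta_\ell$.
\end{proof}

\textbf{Proof of the first part of Theorem \ref{T3}.}
If $D^-(U)>\sigma/\pi$, then $\omega<\omega_*$ by Theorem \ref{BL}, and Theorem
\ref{T1} applies. If $U$ is not a uniqueness set, then some non-zero
$f\in PW_\omega(\Z)$ has $Y_tf=0$ for all $t$. By the Banach-Steinhaus theorem
it remains to prove that a uniqueness set which satisfies \eqref{H} has
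$D^-(U)\geq\sigma/\pi$.

Fix $\kappa\in(0,\sigma)$ and put $c=(\sigma-\kappa)/4$. Choose a power
$\ell_1$ of $2$ such that Lemma \ref{step} holds for $\ell\geq\ell_1$ and
$$
\sum_{j:\ 2^j\geq\ell_1}4\theta_{2^j}\leq c .
$$
We shall show that
\begin{equation}\label{goal}
\rho_{\ell_1}(x)\geq\kappa\quad\text{for every }x\in\R .
\end{equation}
The exponential decay of $w_\ell$ gives, for every interval $I$ and every
$\ell\geq1$,
\begin{equation}\label{avg}
\Big|\int_I\rho_\ell(x)\,dx-\pi\,\#(U\cap I)\Big|\leq C\ell
\end{equation}
with an absolute constant $C$. So \eqref{goal} implies $\pi D^-(U)\geq\kappa$,
which suffices because $\kappa<\sigma$ is arbitrary.

Take the intervals $I_k$ given by Theorem \ref{BMthm} for the number
$\kappa+3c$, and put $d_k=\dist(0,I_k)$. Suppose that $|I_k|\leq d_k/\log^2d_k$
whenever $d_k$ is large. Then the intervals with $2^j\leq d_k<2^{j+1}$ have
lengths $O(2^j/j^2)$ and total length $O(2^j)$. They contribute $O(j^{-2})$ to
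the series in Theorem \ref{BMthm}, so that series converges, a contradiction.
Consequently there are arbitrarily long intervals $I$ with
$$
\pi\,\#(U\cap I)\geq(\kappa+3c)|I|,\qquad\dist(0,I)\leq4|I|\log^2|I| .
$$

Now fix $x$, and take such an interval $I$ which is sufficiently long. Let $\ell$
be the largest power of $2$ with $C\ell\leq c|I|$. By \eqref{avg},
$\rho_\ell(x')\geq\kappa+2c$ for some $x'\in I$. One can pass from $x'$ to $x$
in $O(\log^2\ell)$ steps of length at most $\ell$. Apply Lemma \ref{step} with
$\ell'=\ell$ at each step. The total loss is $O(1/\log\ell)$, which is less than
$c$, so $\rho_\ell(x)\geq\kappa+c$.

Next apply Lemma \ref{step} at the point $x$ to pass successively to the scales
$\ell/2,\ell/4,\dots,\ell_1$. The total loss is at most $c$ by the choice of
$\ell_1$. In both passages all the intermediate lower bounds lie in
$[\kappa,\sigma]$, so the lemma is applicable at every step. This proves
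\eqref{goal}. \qed

\medskip
\textbf{Proof of the second part of Theorem \ref{T3}.}
Assume c). By the open mapping theorem $U$ is a sampling set. If
$g\in PW_\omega(\Z)$ agrees with $f$ on $U$, then $Y_tf=Y_tg\to g$ by Theorem
\ref{T1}. So c) implies b), with the stated limit. Clearly b) implies a).

Assume a). The operators $Y_{2^l}$ are uniformly bounded, so a subsequence
converges to an operator $Y$ in the weak operator topology. The operator $I-Y$
takes values in $L_2(S)$. Since $Y$ vanishes on $L_2(S)$, the operator $Y^*$
takes values in $L_2(U)$. For $\xi<\zeta\leq\pi$, equality \eqref{pyth} gives
$$
\|(I-F_\zeta)Y_tF_\xi\|\leq(a(\xi)/a(\zeta))^{t/2}\to0 .
$$
Passing to the limit and letting $\zeta$ decrease to $\xi$, we obtain
$(I-F_\xi)YF_\xi=0$.

Fix $\xi\in(0,\pi)$ and $f,g\in L_2(\Z)$. By what was just proved,
$\varphi=(I-Y)F_\xi f$ is supported in $S$ and has spectrum in $[-\xi,\xi]$.
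Likewise $\psi=Y^*(I-F_\xi)g$ is supported in $U$ and has spectrum in
$[\xi,2\pi-\xi]$ modulo $2\pi$. Extend $\varphi$ and $\psi$ to entire functions
by integrating over these two intervals as in \eqref{ext}. The product
$\varphi\psi$ belongs to $L_2(\R)$, has spectrum in $[0,2\pi]$, and vanishes on
$\Z$. It is therefore zero, and so one of the factors is zero. Since $f$ and $g$
are arbitrary,
$$
(I-Y)F_\xi=0\quad\text{or}\quad(I-F_\xi)Y=0 .
$$

Each alternative defines a closed subset of $[0,\pi]$, because $F_\xi$ is
strongly continuous in $\xi$. The first subset contains $0$, the second contains
$\pi$, and together they cover $[0,\pi]$. Hence both alternatives hold at some
point $\sigma$. Since $U$ and $S$ are non-empty, $Y$ is neither $0$ nor $I$, so
$0<\sigma<\pi$.

Let $\omega=1-\cos\sigma$. If $f\in PW_\omega(\Z)$ vanishes on $U$, then
$f=Yf=0$ by the first alternative. If $y\in L_2(U)$, then $Yy$ agrees with $y$
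on $U$, and it lies in $PW_\omega(\Z)$ by the second. Thus c) holds. \qed

\end{document}
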